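# Wahl's Conjecture and the Higher Powers of the Ideal Sheaf of a Canonical Curve

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Let $C\subset \mathbf P^{g-1}$ be a smooth complex canonical curve with ideal sheaf $\mathcal I$. This paper settles two problems about the cohomology of the powers $\mathcal I^k$.

The first is a conjecture of Wahl ([W], Conjecture 6.2): if $\operatorname{Cliff}(C)\ge3$, then $H^1(\mathcal I^2(p))=0$ for $p\ge3$. These groups are dual to the obstruction spaces for extending $C$ to a surface.

The second is a question of Bertram [B]. For several varieties cut out by quadrics he proved, by log Kodaira vanishing, that $\mathcal I^k(p)$ has no higher cohomology when $p\ge 2k-1$. He asked whether Wahl's vanishing for the general canonical curve is the case $k=2$ of such a statement.

The closest earlier results are these.

**Theorem 1:** Suppose $\operatorname{Cliff}(C)\ge3$.

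(a) (Arbarello–Bruno–Sernesi [ABS]) Wahl's conjecture holds if $g\ge 11$.

(b) (Vermeire [Ve]) For $k\ge2$, $H^1(\mathcal I^k(p))=0$ if $p\ge 2k+1$, and $H^2(\mathcal I^k(p))=0$ if $p\ge 2k-1$.

We obtain Bertram's range for every power, with no restriction on the genus and no generality assumption.

**Theorem 2:** If $\operatorname{Cliff}(C)\ge3$, then
$$H^i(\mathbf P^{g-1},\mathcal I^k(p))=0\quad\text{for all } i>0,\ k\ge2,\ p\ge 2k-1.$$
In particular, Wahl's conjecture holds in every genus.

For $k=1$ the only nonzero group in this range is $H^2(\mathcal I(1))=H^1(C,K_C)$. Bertram also asked for vanishing in the pattern of Castelnuovo–Mumford regularity, and this follows.

**Corollary 3:** Suppose $\operatorname{Cliff}(C)\ge3$ and $k\ge2$. The regularity of $\mathcal I^k$ is $2k$ or $2k+1$. It is $5$ for $k=2$, and it is $2k$ for $k\ge2g-1$. If $C$ is general of genus $g\ge9$, it is $2k$ for all $k\ge3$.

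After preliminaries in §1, we reduce Theorem 2 in §2 to a statement about the square and a statement about the cube. We then give:

(i) a proof for the square, using a plane model of $C$ (§3);

(ii) a proof for the cube, where the obstruction is an alternating form on the space of quadrics through $C$ (§4);

(iii) a separate argument for the curves of genus 7 and 8 that are sections of homogeneous varieties (§5).

The plane models needed in genus 8, 9 and 10 are constructed in the appendix.

**Remarks:** The filtration in §3 is that of [ABS], who obtain it from a scroll and a rational surface containing $C$. We give a shorter derivation. The new cases of Theorem 2 are the square for arbitrary curves of genus $7\le g\le10$, and, in every genus, the groups $H^1$ with $k\ge3$ and $p=2k-1,\,2k$.

For curves of degree at least $2g+3$, Vermeire [Ve] deduced the vanishing for all powers from Rathmann's theorem on the square [R]. Section 2 is in the same spirit. His argument uses $H^1(\mathcal O_C(1))=0$, and the implication can fail without it: a complete intersection of three quadrics in $\mathbf P^4$ satisfies Wahl's vanishing but has $H^2(\mathcal I^2(3))\ne0$.

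Wahl [W] proved that a curve with $g\ge8$ and $\operatorname{Cliff}(C)\ge3$ satisfying his vanishing is a hyperplane section of a surface other than a cone exactly when its Gaussian map is not surjective. Theorem 2 removes the vanishing hypothesis in the remaining genera.

**§1. Quadrics Through a Canonical Curve:** From now on $\operatorname{Cliff}(C)\ge3$. Thus $g\ge7$, and $C$ has no $g^1_4$ and no $g^2_6$. We often write line bundles additively. Put $K=K_C$ and
$$V=H^0(K),\qquad W=H^0(\mathcal I(2)),\qquad E=(\mathcal I/\mathcal I^2)(2).$$
By the theorems of Noether and Petri, $C$ is projectively normal and $W$ generates its ideal. So $\dim W=\binom{g-2}2$, and there is an exact sequence
$$0\to M\to W\otimes\mathcal O_C\to E\to0 .$$
The bundle $E$ has rank $g-2$ and determinant $(g-5)K$. Its fiber at $x$ is $H^0(K-2x)$, and a quadric $Q$ maps to its polar form $Q(x,\cdot)$. Thus $M_x$ consists of the quadrics singular at $x$.

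We use the following result of Green and Lazarsfeld.

**Theorem (Normal Generation):** ([GL]) On any smooth curve, a very ample line bundle $L$ with $\deg L\ge 2g+1-2h^1(L)-\operatorname{Cliff}(C)$ is normally generated.

**Lemma 1.1:** If $x,y,z\in C$ are distinct, then $M_x+M_y+M_z=W$.

**Proof:** The bundle $K-x-y$ is very ample, and it is normally generated by the theorem. The space $M_x\cap M_y$ consists of the quadrics through this embedding, so it has dimension $\binom{g-1}2-(3g-7)$. It follows that $M_x+M_y$ has codimension one in $W$. Its annihilator is spanned by $Q\mapsto Q(x,y)$.

If the lemma failed, this functional would be proportional to $Q\mapsto Q(x,z)$. Then $y+z$ would impose only one condition on $H^0(K-2x)$, and $2x+y+z$ would move in a pencil. ∎

**Lemma 1.2:** $H^1(S^jE\otimes K^t)=0$ for $j\ge0$ and $t\ge1$, unless $(j,t)=(0,1)$.

**Proof:** The case $j=0$ is clear. A section of $E^*$ is a functional on $W$ killing every $M_x$. So $H^0(E^*)=0$ by Lemma 1.1, and dually $H^1(E\otimes K)=0$. For $j\ge1$, the bundle $S^jE\otimes K^t$ is a quotient of a sum of copies of $E\otimes K$. ∎

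**§2. The Strategy:** For $j,t\ge1$, consider the multiplication maps
$$\mu_{j,t}:S^jW\otimes H^0(K^t)\to H^0(S^jE\otimes K^t).$$

**Proposition 2.1:** Suppose that $\mu_{1,t}$ is surjective for all $t\ge1$.

(a) If $\mu_{2,1}$ is surjective, then Theorem 2 holds for $C$.

(b) If no nonzero alternating form on $W$ vanishes on every $\wedge^2M_x$, then $\mu_{2,1}$ is surjective.

**Proof:** For $j\ge2$, let $G_j$ be the kernel of $W\otimes S^{j-1}E\to S^jE$. The Koszul complex of $\operatorname{Sym}E$ over $\operatorname{Sym}W$ has $i$th homology $\wedge^iM$, concentrated in weight $i$. Hence $G_j$ is a quotient of $\wedge^2W\otimes S^{j-2}E$, and
$$G_2=(\wedge^2W\otimes\mathcal O_C)/\wedge^2M.$$
By Lemma 1.2, $H^1(G_j\otimes K^t)=0$ unless $(j,t)=(2,1)$. The remaining group is dual to $\operatorname{Hom}(G_2,\mathcal O_C)$, which is the space of alternating forms in (b). Whenever $H^1(G_j\otimes K^t)=0$, surjectivity of $\mu_{j-1,t}$ implies that of $\mu_{j,t}$. This proves (b), and shows in case (a) that every $\mu_{j,t}$ is surjective.

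Now let $k\ge2$ and $p\ge2k-1$, and put $t=p-2k+2\ge1$. In
$$0\to\mathcal I^k(p)\to\mathcal I^{k-1}(p)\to S^{k-1}E\otimes K^t\to0,$$
the last map is surjective on sections, by projective normality and the surjectivity of $\mu_{k-1,t}$. The right term has no higher cohomology by Lemma 1.2. Neither does the middle term: for $k=2$ this is Noether's theorem together with $H^1(K^p)=0$, and afterwards it holds by induction. This proves (a). ∎

**§3. Plane Models and the Square:**

**Definition:** A **good pair** is a decomposition $K=A+B$ such that:

(i) $A$ and $B$ are base point free, with $h^0(A)=2$ and $h^0(B)=3$, so that $\deg A=g-2$ and $\deg B=g$;

(ii) $|B|$ maps $C$ birationally onto a plane curve $\Gamma$ with only double points.

**Theorem 3.1:** $C$ has a good pair if $g\ge9$, or if $g=8$ and $C$ has a $g^2_7$.

**Proof:** For $g\ge11$ this is due to Voisin ([Vo], Proposition II.0; see also [ABS]). The other cases are proved in the appendix. ∎

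**Proposition 3.2:** If $C$ has a good pair, then $\mu_{1,t}$ is surjective for all $t\ge1$.

**Proof:** Put $U=H^0(A)$, $F=H^0(B)$ and $F_x=H^0(B-x)$. Let $M_B$ be the kernel of $F\otimes\mathcal O_C\to B$. We construct a filtration $E_1\subset E_2\subset E$ and check surjectivity on each of its pieces.

*The top piece.* Let $\nu:C\to\mathbf P^2$ be the map given by $|B|$. Let $\gamma$ be the equation of $\Gamma$, and let $\mathcal J\subset\mathcal O_{\mathbf P^2}$ be its adjoint ideal. The sequence
$$0\to\mathcal O(-g)\to\mathcal J\to(\nu_*K)(3-g)\to0$$
identifies $V$ with $H^0(\mathcal J(g-3))$ and $U$ with $H^0(\mathcal J(g-4))$. It also gives $H^1(\mathcal J(g-4))=0$, because the net is complete. So $\mathcal J(g-3)$ is $0$-regular, and the kernel $\mathcal K$ of $V\otimes\mathcal O\to\mathcal J(g-3)$ is a $1$-regular vector bundle.

Therefore $\mathcal K\otimes\mathcal J(g-3)$ is $1$-regular ([L], Proposition 1.8.9) and has no $H^1$. It maps to the kernel of $V\otimes\mathcal J(g-3)\to\mathcal J^2(2g-6)$, isomorphically off a finite set. So that kernel has no $H^1$ either, and
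$$S^2V\to H^0(\mathcal J^2(2g-6))\quad\text{is surjective.}\tag{1}$$

The image of $Q\in W$ under (1) has the form $\gamma\,G_Q$ with $G_Q\in S^{g-6}F$. At a double point $y^2=x^{n+1}$ we have $\mathcal J=(y,x^{\lfloor (n+1)/2\rfloor})$, so $\gamma$ lies in $\mathcal J^2$. By (1), every form of degree $g-6$ is therefore some $G_Q$.

If $Q$ is singular at a general point $x\in C$, then $\gamma G_Q$ is singular at $\nu(x)$, so $G_Q(x)=0$. Thus $Q\mapsto G_Q$ kills $M$ and induces a surjection $E\to B^{g-6}$. Its kernel $E_2$ has rank $g-3$ and degree
$$(g-5)\deg K-(g-6)\deg B=(g-5)\deg A+\deg B.$$

*The bottom piece.* Fix a basis $u_0,u_1$ of $U$. To $f\wedge f'\in\wedge^2F$ associate the quadric
$$(u_0f)(u_1f')-(u_1f)(u_0f').$$
It lies in the kernel of (1). Its differential at $x$ is $u_x\,(f(x)f'-f'(x)f)$, where $u_x=u_0(x)u_1-u_1(x)u_0\ne0$. So these quadrics generate a subbundle $E_1\subset E_2$ with fibers $u_xF_x$. We have $E_1\cong M_B\otimes B$, of degree $\deg B$, and
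$$0\to B^{-1}\to\wedge^2F\otimes\mathcal O_C\to E_1\to0.\tag{2}$$

*The middle piece.* Take $u\in U$ and $r=\sum f_i\otimes v_i\in H^0(\mathcal K(1))\subset F\otimes V$. The quadric $\sum(uf_i)\,v_i$ also lies in the kernel of (1). Its differential at $x$ is
$$u(x)\sum f_i(x)v_i+u\sum v_i(x)f_i,\tag{3}$$
and $\sum v_i(x)f_i\in F_x$. When $u(x)=0$, the form (3) lies in $(E_1)_x$. Hence these quadrics define a map
$$H^0(\mathcal K(1))\otimes A\to E_2/E_1.$$

The bundle $\mathcal K(1)$ is globally generated, so for general $x$ the forms $\sum f_i(x)v_i$ span $H^0(K-x)$. The forms (3) therefore span $H^0(K-x)/UF_x$, which has dimension at least $g-5$. Since $(E_1)_x\subset UF_x$ and $E_2/E_1$ has rank $g-5$, our map is generically surjective. Choosing $g-5$ suitable elements $r$ gives a generic isomorphism
$$A^{\oplus(g-5)}\to E_2/E_1.$$
The two degrees agree, so it is an isomorphism.

*Surjectivity.* It remains to show that these three maps are onto:
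$$\wedge^2F\otimes H^0(K^t)\to H^0(E_1\otimes K^t),\qquad U\otimes H^0(K^t)\to H^0(A\otimes K^t),$$
$$S^{g-6}F\otimes H^0(K^t)\to H^0(B^{g-6}\otimes K^t).$$
By (2), the first is onto if $H^1(K^t\otimes B^{-1})\to\wedge^2F\otimes H^1(K^t)$ is injective. For $t=1$ this is dual to the isomorphism $F\to H^0(B)$, and for $t\ge2$ the source is zero. The same argument with $0\to A^{-1}\to U\otimes\mathcal O_C\to A\to0$ treats the second map.

For the third, it suffices that $F\otimes H^0(K\otimes L)\to H^0(K\otimes L\otimes B)$ be onto for each $L=K^{t-1}\otimes B^j$ with $j\ge0$. Since $M_B^*\cong M_B\otimes B$, duality turns this into the surjectivity of
$$F^*\otimes H^0(L^{-1})\to H^0(M_B\otimes B\otimes L^{-1}).$$
If $L$ is trivial, the target is the kernel of $F\otimes F\to H^0(B^2)$. This is $\wedge^2F\cong F^*$, as $\Gamma$ lies on no conic. Otherwise $L-B$ is effective, and the target embeds in $H^0(M_B)=0$. ∎

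**§4. Alternating Forms and the Cube:** We begin with a count in the style of Castelnuovo.

**Lemma 4.1:** If a subspace $W'\subset W$ generates a subsheaf of $E$ of rank at most $\rho$, then $\dim W'\le\binom{\rho+1}2$.

**Proof:** We use induction on $\rho$. If the rank is zero then $W'=0$, because $C$ spans $\mathbf P^{g-1}$.

Otherwise fix a general $x\in C$ and put $W''=W'\cap M_x$. This has codimension at most $\rho$ in $W'$. For general $y$, the forms $Q(y,\cdot)$ with $Q\in W''$ all vanish at $x$. The forms with $Q\in W'$ do not all vanish there, since some $Q(x,\cdot)$ is nonzero. So $W''$ generates a subsheaf of rank at most $\rho-1$. ∎

**Proposition 4.2:** If $g\ge8$, no nonzero alternating form on $W$ vanishes on every $\wedge^2M_x$.

**Proof:** Suppose such a form has rank $2m>0$ and kernel $W'$. The image of $M_x$ in $W/W'$ is isotropic, so $W'+M_x$ has codimension at least $m$ in $W$. Hence $m\le g-2$, and $W'$ generates a subsheaf of rank at most $g-2-m$. Lemma 4.1 gives
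$$\binom{g-2}2-2m\le\binom{g-1-m}2,\qquad\text{that is,}\qquad (m-1)(2g-4-m)-4m\le0.$$
The last expression is concave in $m$. It equals $2(g-7)$ at $m=2$ and $(g-2)(g-7)$ at $m=g-2$. Both values are positive, so $m=1$.

Thus each $M_x$ is killed by a nonzero functional in the plane $(W/W')^*$. Either one functional kills every $M_x$, or these functionals define a nonconstant map $C\to\mathbf P^1$, necessarily of degree at least 5. In both cases some nonzero functional kills $M_x$ at three distinct points. This contradicts Lemma 1.1. ∎

**§5. Homogeneous Varieties and the End of the Proof:** The curves not covered by Theorem 3.1 are described by Mukai.

**Theorem (Mukai):** ([M1], [M2]) A canonical curve of genus 7 with no $g^1_4$ is a transversal linear section of the spinor tenfold in $\mathbf P^{15}$. A canonical curve of genus 8 with no $g^2_7$ is a transversal linear section of $G(2,6)\subset\mathbf P^{14}$.

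Wahl [W] already used these varieties for general curves of small genus.

**Proposition 5.1:** For these curves, $\mu_{1,t}$ is surjective for all $t\ge1$. In genus 7, so is $\mu_{2,t}$.

**Proof:** Let $X$ be the homogeneous variety and put $E_X=N_X^*(2)$, so that $E=E_X|_C$. We apply Bott's theorem.

On $G(2,6)$, $E_X$ is the second exterior power of the rank four quotient bundle. The weight of $E_X(t)$, shifted by the half sum of the positive roots, is $(t+5,t+4,3,2,0,-1)$. If its entries are distinct, the first two lie both above or both below the other four. So cohomology occurs only in degrees 0 and 8.

On the spinor tenfold, $E_X$ is the dual of the rank five tautological bundle. The shifted weight of $S^jE_X(t)$ is
$$(j+4,3,2,1,0)+\tfrac t2(1,1,1,1,1).$$
Let $j=1$ or $2$. For $-j-7\le t\le-1$, two entries add up to zero. For all other $t$, the ten sums of two entries have the same sign. So cohomology occurs only in degrees 0 and 10.

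In each case the Koszul complex of $C\subset X$ shows that $H^0(S^jE_X(t))\to H^0(S^jE\otimes K^t)$ is onto. The source is an irreducible representation. It is therefore spanned by products of $j$ quadrics through $X$ with forms of degree $t$. ∎

**Proof of Theorem 2:** The maps $\mu_{1,t}$ are surjective by Theorem 3.1 and Propositions 3.2 and 5.1. The map $\mu_{2,1}$ is surjective by Proposition 5.1 if $g=7$, and by Propositions 2.1(b) and 4.2 if $g\ge8$. Now apply Proposition 2.1(a). ∎

**Proof of Corollary 3:** For $i\ge3$ we have $H^i(\mathcal I^k(p))=H^i(\mathcal O_{\mathbf P^{g-1}}(p))$, so Theorem 2 makes $\mathcal I^k$ $(2k+1)$-regular. Sections of $\mathcal I^k(2k-1)$ vanish on all secant lines, so the regularity is at least $2k$. The exact sequence of §2 gives
$$H^2(\mathcal I^k(2k-2))\cong H^1(S^{k-1}E),$$
and the regularity is $2k$ exactly when this group vanishes.

For $k=2$ the group is dual to $H^0(N_C(-1))\ne0$. In general it vanishes once $(k-1)\mu_{\min}(E)>2g-2$, where $\mu_{\min}$ is the least slope of a quotient bundle.

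Let $E'$ be a quotient bundle of $E$ of rank $r$. It is generated by $r+1$ sections, and its dual has no sections by Lemma 1.1. So $h^0(\det E')\ge r+1$, and $\deg E'>r$. Thus $\mu_{\min}(E)>1$, which handles $k\ge2g-1$.

The normal bundle of a general canonical curve of genus at least 7 is semistable [CLV]. For such a curve $\mu_{\min}(E)=(g-5)(2g-2)/(g-2)$, which exceeds $g-1$ when $g\ge9$. ∎

**Observation:** Rathmann [R] conjectured more generally that $H^1(\mathcal I^2(3))=0$ for every complete embedding with $h^1(L)\le1$ and $\deg L\ge2g+3-2h^1(L)-\operatorname{Cliff}(C)$. Theorem 2 proves this for $L=K$. For other $L$, a hypothesis on secant spaces is needed.

Take $L=K+x+y+z$ with $x,y,z$ distinct, so that these points lie on a line $\ell$. Let $E'\subset N_C^*(2)$ be the subsheaf of colength three whose sections kill the direction of $\ell$ at $x,y,z$. Quadrics through $C$ contain $\ell$, so they give sections of $E'$. They generate it at a general point $p$, because $L$ and $L-p$ are normally generated. As $H^1(L)=0$, we get $H^1(E'\otimes L)=0$. So $H^0(N_C^*(3))$ maps onto the three-dimensional quotient. Cubics through $C$ restrict on $\ell$ to multiples of a single form, so their image has dimension at most one. Hence $h^1(\mathcal I^2(3))\ge2$. We leave open the conjecture for 3-very ample $L$.

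**Appendix. Good pairs in genus 8, 9 and 10.** We assume $8\le g\le10$ and $\operatorname{Cliff}(C)\ge3$. If $g=8$ we also assume that $C$ has a $g^2_7$. We need dimension estimates of the type proved by Keem [Ke] for $g\ge11$. Such estimates in low genus have also been studied by Coppens; we prove what we use.

The following facts are in [ACGH], Chapters IV and V, for $g-d+r>0$. The locus $W^r_d$ is nonempty when $g-(r+1)(g-d+r)\ge0$, and its components have at least that dimension. A general member $\xi$ of a component has $h^0(\xi)=r+1$. At any $\xi$ with $h^0(\xi)=r+1$, the tangent space is the annihilator of $H^0(\xi)\cdot H^0(K-\xi)\subset V$.

Call a series **composite** if the map given by its moving part is not birational.

**Lemma A1:** A complete composite $g^r_n$ with $r\ge2$ and $n\le11$ has $r=2$ and $n\ge8$. For $n\le10$ these nets form a family of dimension at most $n-7$. For $n=8$ there are finitely many.

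**Proof:** The moving part is pulled back from a birational $g^r_e$ by a cover $C\to C'$ of degree $\delta\ge2$. We have $\delta\cdot\operatorname{gon}(C')\ge5$.

If $\delta=2$, then $C'$ is nonhyperelliptic of genus at least 3, so $e\ge4$, and $e\ge6$ when $r\ge3$. If $\delta=3$ or $4$, then $C'$ is not rational, so $e\ge r+1$. If $\delta\ge5$, then $e\ge r$. This proves the first claim.

For $r=2$ and $n\le10$, the possible pairs $(\delta,e)$ are $(2,4)$, $(2,5)$, $(3,3)$ and $(5,2)$. In the first three cases there are finitely many covers up to isomorphism, and the moving parts depend on at most $0$, $3$ and $1$ parameters respectively. In the last case the moving part is twice a $g^1_5$, and $\dim W^1_5\le2$ by Martens' theorem. Adding $n-\delta e$ base points gives the bounds. ∎

**Lemma A2:** Let $h^0(P)=2$ and $\deg P\le g-3$, and let $j=2$ or $3$. The effective divisors $Y$ of degree $j$ such that $P+Y$ is base point free with $h^0(P+Y)=3$ form a family of dimension at most $j-2$.

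**Proof:** The series $|K-P|$ has dimension at least 3. It is not composite, since otherwise subtracting general points would give a complete composite $g^3_{g+1}$, contrary to Lemma A1.

No point $p$ of $Y$ is a base point of $|K-P|$, because $h^0(P+p)=3$ would make $Y-p$ a base divisor of $|P+Y|$. By Riemann–Roch, $Y$ imposes $j-1$ conditions on $|K-P|$. For $j=2$, the birational map contracts $Y$, which leaves finitely many choices. For $j=3$, the trisecant lemma shows that a general pair of points lies in no such $Y$. ∎

**Lemma A3:** Let $7\le n\le g-1$. If $\dim W^1_d\le d-5$ for $5\le d\le n-2$, then $\dim W^2_n\le n-7$.

**Proof:** Let $\xi$ be general in a component. If it has a base point, use induction, starting from $W^2_6=\emptyset$. If it is composite, use Lemma A1. Otherwise its plane model has degree at least 7 and is therefore singular. So $\xi=P+Y$ with $h^0(P)=2$ and $\deg Y=2$. Apply Lemma A2. ∎

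**Lemma A4:** $\dim W^1_d\le d-5$ for $5\le d\le g-3$.

**Proof:** *The case $d=5$, $g=8$.* Let $\xi$ be a $g^2_7$. Both $\xi$ and $K-\xi$ are base point free nets of prime degree, hence birational. Let $A\in W^1_5$. By the base point free pencil trick, either $\xi-A$ is effective or $h^0(\xi+A)\ge6$. In the second case $K-\xi-A$ is effective. So $A$ is the projection from a singular point of one of two plane curves, and $W^1_5$ is finite.

*The case $d=5$, $g=9,10$.* Suppose $S\subset W^1_5$ is an irreducible curve, and take $A_1\ne A_2$ in $S$. These pencils map $C$ birationally into a smooth quadric surface. The Clifford index forces $h^0(A_1+A_2)=4$, and it forces every point of the image to have multiplicity at most 3.

Suppose $A\in S\setminus\{A_1,A_2\}$ and $A_1+A_2-A$ is effective. Then $|A|$ is cut by the planes through a line not on the quadric. On the quadric this pencil has two base points, possibly infinitely near, at which the multiplicities of the curve add up to 5. Both are therefore singular points, so there are only finitely many such $A$.

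For general $A\in S$, the pencil trick now gives $h^0(A_1+A_2+A)\ge8$. Equivalently,
$$h^0(K-A_1-A_2-A)\ge g-8.$$
For $g=10$ this is a $g^1_3$, which is impossible. For $g=9$ it gives $K-A_1-A_2-S=W_1$ for all $A_1\ne A_2$. Then $W_1\cong C$ is invariant under infinitely many translations, which is also impossible.

*The cases $d=6,7$.* We argue by induction on $d$. Suppose a component $S$ of $W^1_d$ has dimension at least $d-4$. Its general member $A$ is then a base point free pencil. Put $U=H^0(A)$ and $B=K-A$.

By the pencil trick, the tangent space to $W^1_d$ at $A$ has dimension $h^0(2A)-3$. So $h^0(2A)\ge d-1$ and $h^1(2A)\ge g-d-2\ge1$. Strict inequality would give Clifford index at most 2. Hence $\dim S=d-4$, and $T_AS$ is exactly the annihilator of $U\cdot H^0(B)$. Differentiating the map $A\mapsto K-2A$ from $S$ to $W^{g-d-3}_{2g-2-2d}$ gives
$$H^0(K-2A)\cdot H^0(2A)\subset U\cdot H^0(B).\tag{4}$$

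Choose $T\in|K-2A|$, so that $B=A+T$. Let $\Lambda$ be the image of $H^0(B)$ in $H^0(B|_T)$. Then $\dim\Lambda=g-d-1$. By (4), $U\cdot H^0(B)$ contains the whole kernel of $V\to H^0(K|_T)$, so
$$\dim U\Lambda=(g-d+4)-(d-1)=g-2d+5.$$
Some $u\in U$ is nowhere zero on $T$, so $\dim U\Lambda\ge\dim\Lambda$. This excludes $d=7$.

For $d=6$ it gives $U\Lambda=u\Lambda$. Thus $\Lambda$ is stable under multiplication by $u'/u$ for every $u'\in U$. Suppose $T$ is reduced, and split it as $\sum T_\lambda$ according to the fibers of $|A|$. Then $\Lambda=\bigoplus\Lambda_\lambda$ with $\Lambda_\lambda\subset H^0(B|_{T_\lambda})$. Since $2B=K+T$, the sum of residues is a nondegenerate form on $H^0(B|_T)$, and $\Lambda$ is isotropic of dimension $\frac12\deg T$. Therefore
$$\deg T_\lambda=2\dim\Lambda_\lambda\quad\text{for every }\lambda.\tag{5}$$

*The case $d=6$, $g=10$.* Here $|K-2A|$ is a pencil of degree 6. It is base point free for general $A$, since $W^1_5$ is finite. Apply (5) to a general member $T$. The map $C\to\mathbf P^1\times\mathbf P^1$ given by $|A|$ and $|K-2A|$ then has even degree onto its image, and this degree divides 6.

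If the degree is 6, then $3A=K$, which has finitely many solutions. If it is 2, then $A$ is the pullback of a $g^1_3$ from one of finitely many nonhyperelliptic quotients of genus at least 3. Such pencils depend on at most one parameter. Both alternatives contradict $\dim S=2$.

*The case $d=6$, $g=9$.* By Lemma A3, $W^2_7$ is finite. So for general $A\in S$,
$$h^0(A+p)=2\quad\text{for all }p\in C.\tag{6}$$
The divisor $T$ is unique, has degree 4, and moves in a surface $\Sigma\subset C^{(4)}$. The annihilator of the tangent plane to $\Sigma$ in $H^0(K|_T)$ is $u\Lambda$.

Suppose the general $T$ had a multiple point $p$. The tangent vectors to $\Sigma$, viewed in $H^0(\mathcal O_T(T))$, have only simple poles. So $u\Lambda$ would contain the nonzero section of $K|_T$ vanishing on $T-p$, contradicting (6). Thus $T$ is reduced, and (5) leaves two possibilities.

First, $T$ may lie in one fiber of $|A|$. Then $A=T+p+q$, so $3A=K+p+q$ and $3S=K+W_2$. Comparing tangent spaces gives $U\cdot H^0(B)=H^0(K-p-q)$. So $p$ is a base point of $B$, contradicting (6).

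Second, $T=T_1+T_2$ with both parts of degree 2. Then $\xi=A+T_1$ and $K-\xi=A+T_2$ are nets, base point free by (6). The finitely many composite nets of degree 8 account for at most a curve in $S$, and a birational $\xi$ arises from only finitely many $A$. So $\xi$ moves in a family of dimension 2, and $H^0(\xi)\cdot H^0(K-\xi)$ has dimension at most 7.

Let $s_i$ be an equation of $T_i$, and write $H^0(A+T_i)=Us_i\oplus\mathbf Cb_i$. By (6), $b_i$ is nowhere zero on $T_i$. We have
$$H^0(B)=Us_1s_2\oplus\mathbf Cb_1s_2\oplus\mathbf Cb_2s_1.$$
So $H^0(\xi)\cdot H^0(K-\xi)$ contains the 7-dimensional space $U\cdot H^0(B)$, and hence equals it. In particular $b_1b_2\in U\cdot H^0(B)$. After changing each $b_i$ by an element of $Us_i$, this relation becomes
$$b_1b_2=v\,v'\,s_1s_2\qquad\text{with } v,v'\in U.$$
Thus the divisor of $b_1$, of degree 8, is contained in $\operatorname{div}v+\operatorname{div}v'+T_2$. It shares a subdivisor $Y$ of degree 3 with, say, $\operatorname{div}v$. The independent sections $b_1$ and $vs_1$ of $\xi$ both vanish on $Y$, so $\xi-Y\in W^1_5$. By Lemma A2, such nets $\xi$ depend on at most one parameter. This is a contradiction. ∎

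**Proof of Theorem 3.1 for $g\le10$:** Let $A$ be general in a component of $W^1_{g-2}$, which has dimension at least $g-6$. Put $B=K-A$, so that $h^0(A)=2$ and $h^0(B)=3$. Each way of failing to be a good pair occurs in dimension at most $g-7$:

(a) $A$ has a base point, by Lemma A4 with $d=g-3$;

(b) $B$ has a base point, by Lemma A3 with $n=g-1$;

(c) $B$ is composite, by Lemma A1;

(d) $B$ is base point free and birational, but its plane model has a point of multiplicity at least 3. Then $B=P+Y$ with $P\in W^1_{g-3}$ and $\deg Y=3$, and Lemmas A2 and A4 apply.

So $K=A+B$ is a good pair. ∎
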